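\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\emparagraph}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\tildeO}{\tilde{O}}
\newcommand{\RoundRobin}{\textsc{RoundRobin}}
\newcommand{\Broadcast}{\textsc{Broadcast}}
\newcommand{\Elect}{\textsc{Elect}}
\newcommand{\CoverGather}{\textsc{CoverGather}}

\title{A Simple Protocol for Information Gathering\\ in Ad-Hoc Radio Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An ad-hoc radio network is a digraph of unknown topology in which a node hears
a message only when exactly one of its in-neighbors transmits. In the
information gathering problem every node starts with a \emph{rumor}, and all
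rumors must be brought to one target node. Chrobak, Costello and G\k{a}sieniec
proved that this can be done deterministically in time $O(n^{1.5}\log^3 n)$.
We give a short, self-contained proof of their theorem, with the slightly
better bound $O(n^{1.5}\log^{1.5} n)$. The protocol uses only round-robin and
broadcasting, and it is analyzed by a single induction that treats all digraphs
alike.
\end{abstract}


\section{Introduction}
\label{sec: introduction}

This paper is about \emph{information gathering}, or all-to-one communication,
in radio networks. The network is an $n$-node digraph $G$ that is not known to
the nodes. A transmission is sent along all edges leaving the sender, and
transmissions that arrive at a node together are lost without a trace. Each
node has a rumor, and all rumors must reach a target node $t$. The only
assumption on $G$ is that each node has a path to $t$. Letting the nodes take
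turns solves the problem in time $O(n^2)$.

Two related tasks have a longer history. For \emph{broadcasting}, where one
message is sent to everyone, Chrobak, G\k{a}sieniec and Rytter~\cite{CGR} gave
a deterministic protocol with running time $O(n\log^2 n)$; see~\cite{CD} for
later improvements. For \emph{gossiping}, where all nodes of a strongly
connected digraph exchange their rumors, they obtained time
$O(n^{1.5}\log^2 n)$. This was reduced to $O(n^{1.5})$ in~\cite{Xu} and to
$\tildeO(n^{4/3})$ in~\cite{GRX}.\footnote{The notation $\tildeO$ hides powers
of $\log n$. Logarithms are to base $2$.}

These gossiping protocols depend on strong connectivity, which lets a node find
out that its rumor has been delivered. In information gathering there may be no
such feedback. The first subquadratic deterministic bound,
$O(n^{1.5}\log^3 n)$, is the main theorem of Chrobak, Costello and
G\k{a}sieniec~\cite{CCG}. They first handle acyclic digraphs, using a hierarchy
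of strong selectors on separate frequencies and an amortized analysis along a
critical path. They then combine that protocol with parallel copies of the
gossiping protocol from~\cite{GRX}, and with tests by which the nodes discover
their strongly connected components.

Very recently, improving on an $n^{1+o(1)}$ bound of Xin,
G\k{a}sieniec~\cite{Gas} gave an $O(n\log^4 n)$-time gossiping protocol and
extended it to arbitrary digraphs. His protocol is much faster than the one
presented here, and also much more involved. It merges groups of nodes that
maintain spanning trees, and it needs separate procedures for delivery in
acyclic quotient graphs, for detecting closed walks, and for the merging.

\myparagraph{Our results.}
Our contribution is a simple proof of the theorem from~\cite{CCG}, in the same
model. In Section~\ref{sec: protocol} we give a deterministic protocol by
which, in time $O(n^{1.5}\log^{1.5}n)$, every node of an arbitrary digraph
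obtains the rumors of all nodes that have a path to it. There is no separate
protocol for acyclic graphs, no gossiping subroutine, no strong selector, and
no discovery of components. The only tools are a broadcasting procedure and an
election built from it. Such tools are already needed in~\cite{CCG}, inside the
gossiping subroutine. We prove both in Section~\ref{sec: preliminaries}, so the
argument relies on no outside result.

The new ingredient is the measure of progress. We fix $k\approx\sqrt n$, and
instead of counting the rumors that a node holds, we count the nodes whose
\emph{entire in-neighborhood of radius $k$} it holds. One missing rumor then
spoils $k$ consecutive nodes of a path, so recovering it is worth $k$ units. As
the count never exceeds $n$, about $n/k$ phases suffice.

\myparagraph{Additional context and credits.}
The outline of the protocol comes from the gossiping protocol in~\cite{CGR}:
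run about $\sqrt n$ cycles of round-robin, then repeatedly choose a
well-informed node and let it broadcast. Our election adapts the binary search
on labels from that paper to digraphs that are not strongly connected; similar
bit-by-bit elimination is used to compute ruling sets~\cite{AGLP}. Forwarding
lists of in-neighbors, so that a node can check what it is missing, is also
done in~\cite{CCG,Gas}. Lemma~\ref{lem: broadcast} is the broadcasting bound
of~\cite{CGR}, stated for several sources. Its proof uses standard ideas: the
halving transmission probabilities of~\cite{BGI}, and progress along a fixed
path together with a union bound over activation patterns, in the spirit
of~\cite{CGK,CR,CD}.


\section{Preliminaries}
\label{sec: preliminaries}

\myparagraph{Graph terminology.}
Let $G$ be any digraph with $n\ge 2$ nodes, which we identify with their labels
in $[n]=\{0,1,\dots,n-1\}$. We call $u$ an \emph{ancestor} of $v$ if $G$ has a
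directed path from $u$ to $v$; in particular, $v$ is its own ancestor. Let
$A(v)$ be the set of ancestors of $v$, and let $B_d(v)$ be the set of nodes
that have a path to $v$ with at most $d$ edges.

\myparagraph{Radio networks.}
Initially a node knows only $n$, its label and its rumor. All nodes start
together and work in synchronous steps. In each step a node either listens or
transmits one message, of any size. A listening node receives a message if
exactly one of its in-neighbors transmits, and otherwise it hears nothing.
There is no collision detection and there are no acknowledgements. Each
procedure below takes a number of steps that depends only on $n$, so the nodes
can run these procedures one after another without overlap.

A \emph{cycle} of {\RoundRobin} consists of $n$ steps, in which nodes
$0,1,\dots,n-1$ transmit in turn. During a cycle every node hears all its
in-neighbors.

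\myparagraph{Broadcasting.}
Suppose that some nodes, called \emph{sources}, have one message each. The
messages may differ. A source is regarded as receiving its own message.

\begin{lemma}\label{lem: broadcast}
There is a deterministic $O(n\log^2 n)$-time procedure {\Broadcast} in which
every node that has a source among its ancestors receives the message of some
such source. All other nodes receive nothing.
\end{lemma}

\begin{proof}
The procedure has $T$ rounds of $L=\lceil\log n\rceil+1$ steps, and it uses a
fixed table of sets $F_{\tau,i}\subseteq[n]$, for $1\le\tau\le T$ and
$1\le i\le L$. A node is \emph{informed} once it has a message. In step $i$ of
round $\tau$, each node of $F_{\tau,i}$ that was informed before this round
transmits the first message it got, and all other nodes listen. Thus a node can
only receive messages of sources that are its ancestors.

\emparagraph{Choosing the table.}
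Say that round $\tau$ \emph{selects from} a set $X$ if $|F_{\tau,i}\cap X|=1$
for some $i$. A \emph{pattern} is a sequence $X_1,\dots,X_T$ of nonempty
subsets of $[n]$ in which the sets containing any given node are consecutive.
We want a table such that, for every pattern, at least $n$ rounds $\tau$ select
from $X_\tau$.

Put each node in each $F_{\tau,i}$ independently with probability $2^{-i}$. For
nonempty $X$, some $p=2^{-i}$ satisfies $1/4<p|X|\le 1/2$, so a given round
selects from $X$ with probability at least
$p|X|(1-p)^{|X|-1}\ge p|X|(1-p|X|)\ge 1/8$. If the table fails for a pattern,
then some $T-n$ rounds all fail to select, which has probability at most
$T^n(7/8)^{T-n}$. A pattern is given by one interval, possibly empty, for each
node, so there are at most $T^{2n}$ patterns. For $T=\lceil cn\log n\rceil$
with a large constant $c$ we have $T^{3n}(7/8)^{T-n}<1$. Hence the desired
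table exists, and we fix one.

\emparagraph{Using the table.}
Suppose that $v_0v_1\dots v_m$ is a path from a source to a node that is never
informed. At the start of round $\tau$, let $h$ be the largest index such that
$v_h$ has an informed in-neighbor, and let $X_\tau$ be the set of informed
in-neighbors of $v_h$. The index $h$ never decreases. A node of $X_\tau$ stays
in these sets until $h$ increases, and then it never returns, because it has no
edge to a later node of the path. So $X_1,\dots,X_T$ is a pattern.

Node $v_h$ is uninformed at the start of round $\tau$, by the maximality of $h$
if $h<m$ and by assumption if $h=m$. If round $\tau$ selects from $X_\tau$,
then $v_h$ becomes informed in this round. So at least $n$ nodes other than
$v_0$ become informed, which is impossible.
\end{proof}

\myparagraph{Electing leaders.}
Suppose now that some nodes have declared themselves \emph{candidates}.

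\begin{lemma}\label{lem: elect}
There is a deterministic $O(n\log^3 n)$-time procedure {\Elect} in which some
of the candidates become \emph{leaders}, so that
\begin{itemize}
\item[(a)] every node with a candidate among its ancestors has a leader among
its ancestors, and
\item[(b)] no leader is an ancestor of another leader.
\end{itemize}
\end{lemma}

\begin{proof}
Go through all pairs $(i,b)$, where $i$ is one of the $\lceil\log n\rceil$ bit
positions of a label and $b\in\{0,1\}$. For each pair run {\Broadcast}, taking
as sources the remaining candidates whose $i$th bit is $b$. Any other remaining
candidate that receives a message withdraws. The candidates left at the end are
the leaders.

A candidate withdraws in a broadcast only if one of its ancestors is a source,
and that source survives this broadcast. Since ancestry is transitive, this
gives~(a). For~(b), suppose that a leader $r$ is an ancestor of a leader
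$r'\ne r$. Let $i$ be a position where their labels differ, and let $b$ be the
$i$th bit of $r$. Then $r'$ withdraws in the broadcast for $(i,b)$, a
contradiction.
\end{proof}


\section{$\tildeO(n^{1.5})$-Time Protocol for All Digraphs}
\label{sec: protocol}

We now give the gathering protocol. It has an integer parameter $k\ge 1$, which
we choose at the end of the section.

The \emph{record} of a node consists of its label, its rumor, and the list of
its in-neighbors. Nodes keep every record they receive. Let $K_v$ be the set of
nodes whose records $v$ currently holds; to send $K_v$ means to send these
records. Records travel only along edges, so $K_v\subseteq A(v)$. We call $v$
\emph{complete} if $K_v=A(v)$.

A set $K$ of nodes \emph{covers} a node $x$ if $B_k(x)\subseteq K$. The
\emph{weight} $w(K)$ is the number of nodes that $K$ covers. A node $v$ can
compute $w(K_v)$ on its own. To test a node $x$, it searches backwards from $x$
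to depth $k$, using the lists in its records, and $x$ is covered exactly when
every node met by this search is in $K_v$.

\myparagraph{Protocol~{\CoverGather}.}
In one cycle of {\RoundRobin} the nodes announce their labels, and each node
forms its record. In $2k$ further cycles each node $v$ sends $K_v$. Then, for
$j=0,1,\dots,\lfloor n/k\rfloor$, the nodes execute \emph{phase $j$}:
\begin{enumerate}
\item Run {\Elect}, where the candidates are the nodes $v$ with $w(K_v)\ge jk$.
\item Run {\Broadcast}, where the sources are the leaders and each leader $r$
sends $K_r$.
\item Run one cycle of {\RoundRobin}, where each node $v$ sends $K_v$.
\end{enumerate}

\myparagraph{Correctness.}
Each of the $2k$ initial cycles carries every record at least one edge further
along every path. So throughout the phases we have
\begin{equation}\label{eq: ball}
B_{2k}(v)\subseteq K_v \qquad\text{for every node } v.
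\end{equation}
The rest of the analysis is contained in one lemma.

\begin{lemma}\label{lem: weight}
After $j$ phases, every node is complete or has an ancestor $y$ with
$w(K_y)\ge jk$.
\end{lemma}

Let us first see why this suffices. The protocol executes
$j=\lfloor n/k\rfloor+1$ phases, and for this $j$ we have $jk>n$. No set has
weight greater than $n$, so at the end every node is complete.

\begin{proof}[Proof of Lemma~\ref{lem: weight}]
We use induction on $j$, the case $j=0$ being trivial. Consider phase $j$. The
inductive hypothesis says that
\begin{equation}\label{eq: hypothesis}
\text{a node with no candidate among its ancestors is complete when the phase
starts.}
\end{equation}
Here the candidates are all nodes that enter the election, including those that
later withdraw. Below, the sets $K_u$ are taken at the end of the phase.

Let $v$ be a node that is not complete at the end of the phase.
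By~\eqref{eq: hypothesis} and Lemma~\ref{lem: elect}(a), some ancestor of $v$
is a leader. So in Step~2 node $v$ receives the set $R$ sent by some leader
$r\in A(v)$, and $w(R)\ge jk$. We will find a node $y\in A(v)$ with
$R\subseteq K_y$, and a set $Q$ of $k$ nodes that are covered by $K_y$ but not
by $R$. This gives $w(K_y)\ge w(R)+k\ge (j+1)k$, as required.

\emparagraph{Case 1: $R=A(r)$.}
Take $y=v$. Choose $s\in A(v)\setminus K_v$ and a shortest path from $s$ to
$v$. By~\eqref{eq: ball}, this path has more than $2k$ edges. Let $Q$ consist
of its last $k$ nodes, and let $x\in Q$. Then $x\notin R$, for otherwise we
would have $s\in A(r)=R\subseteq K_v$. So $R$ does not cover $x$. But $K_v$
does, because $B_k(x)\subseteq B_{2k}(v)\subseteq K_v$.

\emparagraph{Case 2: $R\ne A(r)$.}
Choose $s\in A(r)\setminus R$ and a shortest path $x_0x_1\dots x_m$ from
$x_0=s$ to $x_m=r$. By~\eqref{eq: ball} we have $B_{2k}(r)\subseteq R$, so
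$m>2k$. Let $Q=\{x_1,\dots,x_k\}$. For each $x\in Q$ we have $s\in B_k(x)$, so
$R$ does not cover $x$.

Take $y=x_i$, where $i\ge k$ is the smallest index such that $x_i$ has a
candidate among its ancestors. This index exists because $r$ is a candidate,
and $y\in A(r)\subseteq A(v)$. By Lemma~\ref{lem: elect}(a), some ancestor of
$y$ is a leader. Every such leader is also an ancestor of $r$, so it equals
$r$, by Lemma~\ref{lem: elect}(b). Therefore $y$ receives $R$ in Step~2.

It remains to check that $K_y$ covers each $x\in Q$. If $i=k$, then
$B_k(x)\subseteq B_{2k}(y)\subseteq K_y$. If $i>k$, then $x_{i-1}$ is complete,
by the choice of $i$ and~\eqref{eq: hypothesis}. Node $y$ hears $x_{i-1}$ in
Step~3, so $B_k(x)\subseteq A(x_{i-1})\subseteq K_y$.
\end{proof}

\myparagraph{Running time.}
The initial cycles take $(2k+1)n$ steps. By Lemmas~\ref{lem: broadcast}
and~\ref{lem: elect}, each phase takes $O(n\log^3 n)$ steps. The total is
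\[
O\bigl(\,kn+(n/k+1)\,n\log^3 n\,\bigr),
\]
which is $O(n^{1.5}\log^{1.5}n)$ for $k=\lceil n^{0.5}\log^{1.5}n\rceil$. We
have proved the following theorem, which contains the $O(n^{1.5}\log^3 n)$
bound of~\cite{CCG}.

\begin{theorem}\label{thm: main}
On every digraph with $n$ nodes, the deterministic protocol {\CoverGather}
delivers to each node the rumors of all its ancestors in time
$O(n^{1.5}\log^{1.5}n)$. In particular, if every node has a path to the target
$t$, then $t$ gathers all rumors within this time.
\end{theorem}


\section{Final Comments}
\label{sec: final comments}

Theorem~\ref{thm: main} assumes nothing about connectivity. It therefore also
holds when the labels come from a known range of size $O(n)$, as allowed
in~\cite{CCG}: the unused labels can be treated as isolated nodes.

The only non-explicit object in the protocol is the table in
Lemma~\ref{lem: broadcast}. It depends on $n$ alone, so all nodes can find the
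same table by exhaustive search. The rest of the proof uses just the statement
of that lemma. Hence any $\tildeO(n)$-time procedure with the same guarantee
gives an $\tildeO(n^{1.5})$-time gathering protocol, which is explicit if the
procedure is.

The exponent $1.5$ comes from balancing $2k$ cycles of {\RoundRobin} against
$n/k$ phases. The purpose of those cycles is to establish~\eqref{eq: ball}, so
a faster way of doing this would lower the running time. It would be
interesting to know whether the nearly linear bound of~\cite{Gas} has a
comparably short proof.


\begin{thebibliography}{99}

\bibitem{AGLP}
B.~Awerbuch, A.~V.~Goldberg, M.~Luby and S.~A.~Plotkin.
Network decomposition and locality in distributed computation.
In \emph{Proc.\ 30th FOCS}, 1989.

\bibitem{BGI}
R.~Bar-Yehuda, O.~Goldreich and A.~Itai.
On the time-complexity of broadcast in multi-hop radio networks: an exponential
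gap between determinism and randomization.
\emph{Journal of Computer and System Sciences} 45(1), 1992.

\bibitem{CCG}
M.~Chrobak, K.~P.~Costello and L.~G\k{a}sieniec.
Information gathering in ad-hoc radio networks.
arXiv:1909.03636, 2019.

\bibitem{CGK}
M.~Chrobak, L.~G\k{a}sieniec and D.~R.~Kowalski.
The wake-up problem in multihop radio networks.
\emph{SIAM Journal on Computing} 36(5), 2007.

\bibitem{CGR}
M.~Chrobak, L.~G\k{a}sieniec and W.~Rytter.
Fast broadcasting and gossiping in radio networks.
\emph{Journal of Algorithms} 43(2), 2002.

\bibitem{CD}
A.~Czumaj and P.~Davies.
Deterministic communication in radio networks.
\emph{SIAM Journal on Computing} 47(1), 2018. arXiv:1506.00853.

\bibitem{CR}
A.~Czumaj and W.~Rytter.
Broadcasting algorithms in radio networks with unknown topology.
\emph{Journal of Algorithms} 60(2), 2006.

\bibitem{Gas}
L.~G\k{a}sieniec.
Nearly linear deterministic gossiping in directed radio networks.
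arXiv:2612.51093.

\bibitem{GRX}
L.~G\k{a}sieniec, T.~Radzik and Q.~Xin.
Faster deterministic gossiping in directed ad hoc radio networks.
In \emph{Proc.\ 9th SWAT}, 2004.

\bibitem{Xu}
Y.~Xu.
An $O(n^{1.5})$ deterministic gossiping algorithm for radio networks.
\emph{Algorithmica} 36(1), 2003.

\end{thebibliography}

\end{document}
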